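\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Brownian paths with bounded local time:\\ a short proof of ballisticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benjamini and Berestycki showed that linear Brownian motion, conditioned to keep
all its local times below $1$ until it reaches a distant level, has a weak limit
which moves at speed $3/(1-2j_0^{-2})=4.586\ldots$, where $j_0$ is the first zero
of the Bessel function $J_0$. We give a short proof, which yields the speed almost
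surely. It uses the Ray--Knight theorem and the spectral gap of the unit disc. One
bound on the density of the limit at stopping times replaces the couplings,
comparison theorems and ergodic theory of the original argument.
\end{abstract}

\section{Introduction}

This paper concerns a one-dimensional Brownian motion $X$ which is forbidden to
accumulate more than one unit of local time at any point. Its law $\Q$ is defined by
imposing the constraint until the path hits a level $a$, and sending $a$ to
infinity. The constraint by itself only forces a speed of at least $1$. Benjamini
and Berestycki \cite{BB} discovered that the true speed is much higher, an effect
they named Brownian entropic repulsion.

\begin{theorem}[Benjamini, Berestycki]\label{T:intro}
The limit $\Q$ exists, and $X_t/t$ converges in $\Q$-probability to
\[
\gamma_0=\frac{3}{1-2j_0^{-2}},
\]
where $j_0$ is the smallest positive zero of the Bessel function $J_0$.
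\end{theorem}

Our aim is a simpler proof of this theorem. As in \cite{BB}, the Ray--Knight theorem
turns the constraint into the survival of a planar Brownian motion in the unit disc.
From there we proceed differently. We never construct or compare conditioned
diffusions. Instead we obtain the density of $\Q$ at a stopping time by dominated
convergence, and then use the dominating function a second time, to find the speed.

\section{Statement of the results}

Let $\Omega=C([0,\infty),\R)$ carry the topology of locally uniform convergence,
which on continuous paths is also the Skorokhod topology. Write $X$ for the
coordinate process and $(\cF_t)$ for its uncompleted filtration. Let $\W$ be Wiener
measure, with expectation $\E$, and let $L(t,x)$ be the jointly continuous
occupation density of $X$ under $\W$. For $a\ge0$ put
\[
\tau_a=\inf\{t\ge0:X_t\ge a\},\qquad
\cE_a=\{L(\tau_a,\cdot)\le1\},\qquad
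\PP_a=\W(\,\cdot\mid\cE_a).
\]
Inequalities between functions are meant at every point of $\R$. As $L$ is
nondecreasing in $t$, the event $\cE_a$ also bounds the local times before $\tau_a$.
The following statement contains Theorem \ref{T:intro} and its precise form
\cite[Theorem 2]{BB}.

\begin{theorem}\label{T:main}
There is a probability measure $\Q$ on $\Omega$ such that, as $a\to\infty$,
$\PP_a\to\Q$ weakly, and in total variation on each $\cF_t$. Under $\Q$,
$X_t/t\to\gamma_0$ almost surely.
\end{theorem}

Throughout, $C$ denotes a finite absolute constant which may change from line to
line, and
\[
\lambda=\frac{j_0^2}{2},\qquad m=\frac1{\gamma_0}=\frac{\lambda-1}{3\lambda}.
\]

Here is the idea. Advancing a distance $a$ under the constraint has probability of
order $e^{-\lambda a}$, and local time laid down earlier can only make it harder. So
the density of $\Q$ with respect to $\W$ at a stopping time $\sigma$ is at most
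\[
Ce^{\lambda X_\sigma}\indic{L(\sigma,\cdot)\le1}.
\]
Taking $\sigma=\tau_b$ removes all conditioning beyond time $\tau_b$, and a second
moment then gives $\tau_b\approx mb$. Taking for $\sigma$ the first return to $b-r$
after $\tau_b$ shows that such a return has probability at most $Ce^{-\lambda r}$.
These two facts determine the speed.

\section{Related work}

\subsection{Paths with bounded local time}

The only complete proof of Theorem \ref{T:intro} known to us is that of \cite{BB}.
We take from it the reduction to the disc, and the interpretation of $m$ as the mean
of $|z|^2$ under the squared principal eigenfunction. In \cite{BB}, existence rests
on a comparison lemma for $h$-transforms, a coupling of time-reversed conditioned
Bessel bridges and a tightness argument. The speed needs in addition Pinsky's limit
theorem \cite{Pinsky}, the ergodic theorem, a further coupling, and separate upper
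and lower bounds on $\tau_b$. None of these steps is used below, nor is any result of
\cite{BB}.

Mottram \cite{Mottram} conditions at a fixed large time and finds a smaller speed. He
also observes that Donsker--Varadhan theory gives another proof of one step of
\cite{BB}, the identification of $m$. He quotes Theorem \ref{T:intro} in almost sure
form, although \cite{BB} states it in probability.

A separate theorem of \cite{BB}, extended in \cite{FS}, treats random walks by
renewal theory. We do not revisit it. Discarding past local time to get an upper
bound, as we do, is the submultiplicativity argument used in that part of \cite{BB}.

\subsection{Polymer models and penalisation}

The Ray--Knight theorem was combined with a spectral expansion for the Edwards model
by van der Hofstad, den Hollander and K\"onig \cite{HHK}. Our construction of $\Q$
follows the penalisation scheme of Roynette, Vallois and Yor \cite{RVY}, in the form
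used by Najnudel \cite{Najnudel} for the Edwards model: find the asymptotics of the
partition function with an initial local time profile, then apply the Markov property
and dominated convergence. The second moment computation in Lemma \ref{L:time} is of
a kind familiar from quasi-ergodic theorems for killed processes; see \cite{BR} for
such results.

\section{Existence of the weak limit}

We need two classical facts. Let $B$ be a planar Brownian motion, with expectation
$E_z$ when started at $z$. Recall that $|B|^2$ is a squared Bessel process of
dimension $2$, and that a squared Bessel process of dimension $0$ is a nonnegative
martingale.

\begin{theorem}[Ray, Knight; see {\cite[VI.52]{RW}}]\label{T:RK}
Under $\W$, for $a>0$, the process $(L(\tau_a,a-u))_{u\ge0}$ is an inhomogeneous
Markov process started at $0$. It evolves as a squared Bessel process of dimension
$2$ for $u\le a$, and of dimension $0$ for $u\ge a$.
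\end{theorem}

The second fact concerns the open unit disc $D$; see \cite[Chapter 2]{CZ} and
\cite[Chapter V]{CH}. The semigroup of $B$ killed at its exit time $\zeta$ from $D$
is self-adjoint on $L^2(D)$, and its generator is $\frac12\Delta$ with Dirichlet
boundary conditions. The spectrum of $-\frac12\Delta$ is discrete. Its lowest
eigenvalue is $\lambda$ and is simple, with normalised eigenfunction
$\varphi(z)=cJ_0(j_0|z|)>0$. Let $\delta>0$ be the gap to the next eigenvalue. For
bounded Borel $f$ on $D$, set
\[
T_tf(z)=e^{\lambda t}E_z[f(B_t);\,\zeta>t],\qquad \Pi f=\varphi\int_D\varphi f.
\]
Then, in the operator norm associated with the supremum norm,
\begin{equation}\label{gap}
\|T_t-\Pi\|\le Ce^{-\delta t},\quad\text{and hence}\quad\|T_t\|\le C,
\qquad t\ge0.
\end{equation}
For $t\le1$ this is trivial. For $t>1$, write $(T_t-\Pi)f=T_1(T_{t-1}-\Pi)f$. The
$L^2$ norm of $(T_{t-1}-\Pi)f$ is at most $e^{-\delta(t-1)}\|f\|_2$, and
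$\sup|T_1g|\le C\|g\|_2$ because the kernel of $T_1$ is at most $e^\lambda/(2\pi)$.
This proves \eqref{gap}. Note also that $\{\zeta>t\}$ and
$\{\sup_{s\le t}|B_s|\le1\}$ agree almost surely, since $B$ leaves the closed disc
immediately after $\zeta$.

We first estimate the cost of the constraint when some local time is already present.
For a continuous, compactly supported $\ell:\R\to[0,\infty)$, let
\[
p_a(\ell)=\W\big(\ell+L(\tau_a,\cdot)\le1\big),
\]
so that $p_a(0)=\W(\cE_a)$.

\begin{lemma}\label{L:cost}
The limit $H(\ell)=\lim_{a\to\infty}e^{\lambda a}p_a(\ell)$ exists, and $H(0)>0$.
Moreover, for all $a\ge0$ and all $\ell$,
\begin{equation}\label{cost}
p_a(\ell)\le Ce^{-\lambda a}\indic{\ell\le1}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $b\ge0$ such that $\ell=0$ on $[b,\infty)$. For $z\in D$, let $Z$ be a squared
Bessel process started at $|z|^2$, of dimension $2$ until time $b$ and of dimension
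$0$ afterwards. Let $h(z)$ be the probability that $Z_u+\ell(b-u)\le1$ for all
$u\ge0$. The function $h$ does not depend on $a$. For $a>b$, apply Theorem
\ref{T:RK} and the Markov property at $u=a-b$. Together with \eqref{gap}, this gives
\[
e^{\lambda a}p_a(\ell)=e^{\lambda b}\,T_{a-b}h(0)\longrightarrow
e^{\lambda b}\,\Pi h(0)\qquad(a\to\infty).
\]
For $\ell=0$ we may take $b=0$. Then $Z$ is a nonnegative martingale, so
$h(z)\ge1-|z|^2$ by the maximal inequality, and $H(0)>0$. The same formula shows that
$p_a(0)\le Ce^{-\lambda a}$. Since $p_a(\ell)\le p_a(0)\indic{\ell\le1}$, we obtain
\eqref{cost}.
\end{proof}

The next proposition proves the first half of Theorem \ref{T:main}. Its last
assertion is all that we shall need to know about $\Q$.

\begin{prop}\label{P:Q}
The measures $\PP_a$ converge to a probability measure $\Q$, weakly and in total
variation on each $\cF_t$. For every stopping time $\sigma$ and every
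$A\in\cF_\sigma$ contained in $\{\sigma<\infty\}$,
\begin{equation}\label{key}
\Q(A)\le C\,\E\big[e^{\lambda X_\sigma};\,A\cap\{L(\sigma,\cdot)\le1\}\big].
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\sigma\le t$ for a constant $t>0$, and put
$\ell_\sigma=L(\sigma,X_\sigma+\cdot)$. By the strong Markov property and the
additivity of local time, for $A\in\cF_\sigma$,
\[
\PP_a(A\cap\{\sigma<\tau_a\})=\E[M^a_\sigma;A],\qquad
M^a_\sigma=\indic{\sigma<\tau_a}\frac{p_{a-X_\sigma}(\ell_\sigma)}{p_a(0)}.
\]
By Lemma \ref{L:cost}, $M_\sigma^a$ converges $\W$-almost surely to
$M_\sigma=e^{\lambda X_\sigma}H(\ell_\sigma)/H(0)$. Once $a$ is so large that
$p_a(0)\ge\frac12H(0)e^{-\lambda a}$, \eqref{cost} gives
\begin{equation}\label{dom}
M^a_\sigma\le Ce^{\lambda X_\sigma}\indic{L(\sigma,\cdot)\le1}.
\end{equation}
The right side is integrable, because $\sup_{s\le t}X_s$ has a Gaussian tail. Hence
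$M^a_\sigma\to M_\sigma$ in $L^1(\W)$. The remaining mass is
\[
\PP_a(\tau_a\le\sigma)\le\frac{\W(\tau_a\le t)}{p_a(0)}
\le Ce^{\lambda a-a^2/(2t)}\longrightarrow0.
\]
Thus $\PP_a(A)\to\E[M_\sigma;A]$, uniformly over $A\in\cF_\sigma$.

For $\sigma=n=1,2,\dots$, these limits are consistent probability measures on the
spaces $C([0,n],\R)$. By Kolmogorov's extension theorem they are the restrictions of
a unique probability measure $\Q$ on $\Omega$. Weak convergence follows: for the
usual metric on $\Omega$, a bounded uniformly continuous function $F$ is the uniform
limit of the $\cF_n$-measurable functions $F(X_{\cdot\wedge n})$.

For bounded $\sigma$ we now have $\Q(A)=\E[M_\sigma;A]$, so \eqref{key} follows from
\eqref{dom}. In general, apply this case to $\sigma\wedge n$ and
$A\cap\{\sigma\le n\}$, and let $n\to\infty$.
\end{proof}

\section{Ballistic behaviour}

The value of the speed enters through the following identity. It is derived in
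\cite{BB} from Schafheitlin's reduction formula, but one differentiation suffices.

\begin{lemma}\label{L:mean}
The function $v(z)=|z|^2-m$ satisfies $\int_Dv\varphi^2=0$.
\end{lemma}

\begin{proof}
Write $\varphi(z)=f(|z|^2)$, where $f(y)=cJ_0(j_0\sqrt y)$ is a power series in $y$,
and let $g=yf'$. The equation $\frac12\Delta\varphi=-\lambda\varphi$ reads
$2g'=-\lambda f$. It follows that $(2g^2+\lambda yf^2)'=\lambda f^2$ and
$(yf^2-2yfg)'=(1+\lambda y)f^2-2g^2$. Therefore
\[
\Big[(y-1)(2g^2+\lambda yf^2)+yf^2-2yfg\Big]'
=(3\lambda y-\lambda+1)f^2=3\lambda(y-m)f^2.
\]
The bracket vanishes at $0$ and at $1$, as $g(0)=f(1)=0$. So
$\int_Dv\varphi^2=\pi\int_0^1(y-m)f^2\,dy=0$.
\end{proof}

Our first use of \eqref{key} controls the time spent above the origin on the way to
level $b$, namely
\[
U_b=\int_0^{\tau_b}\indic{X_s\ge0}\,ds.
\]

\begin{lemma}\label{L:time}
For all $b,\eps>0$,
\[
\Q\big(\tau_b<\infty,\ |U_b-mb|>\eps b\big)\le\frac{C}{\eps^2b}.
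\]
\end{lemma}

\begin{proof}
By \eqref{key} with $\sigma=\tau_b$ and Chebyshev's inequality, it is enough to show
that $e^{\lambda b}\,\E[(U_b-mb)^2;\cE_b]\le Cb$. Under $\W$ we have
$U_b=\int_0^bL(\tau_b,x)\,dx$. Drop the constraint at negative levels, and apply
Theorem \ref{T:RK} and then the Markov property of $B$. With $V$ denoting
multiplication by $v$, we get
\begin{align*}
e^{\lambda b}\,\E\big[(U_b-mb)^2;\cE_b\big]
&\le e^{\lambda b}E_0\Big[\Big(\int_0^bv(B_u)\,du\Big)^2;\,\zeta>b\Big]\\
&=2\iint_{0<r<s<b}\big(T_rVT_{s-r}VT_{b-s}1\big)(0)\,dr\,ds.
\end{align*}
Lemma \ref{L:mean} says that $\Pi V\Pi=0$, so
\[
T_{s-r}VT_{b-s}=(T_{s-r}-\Pi)VT_{b-s}+\Pi V(T_{b-s}-\Pi).
\]
By \eqref{gap}, the integrand is therefore at most
$C(e^{-\delta(s-r)}+e^{-\delta(b-s)})$ in absolute value. Each of the two
exponentials has integral at most $b/\delta$ over the triangle.
\end{proof}

Our second use of \eqref{key} rules out long retreats.

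\begin{lemma}\label{L:back}
For all $b\ge0$ and $r>0$,
\[
\Q\big(X_t\le b-r\text{ for some }t\in[\tau_b,\infty)\big)\le Ce^{-\lambda r}.
\]
\end{lemma}

\begin{proof}
Let $\sigma=\inf\{t\ge\tau_b:X_t\le b-r\}$. When $\sigma$ is finite, $X_\sigma=b-r$,
and $L(\sigma,\cdot)\le1$ implies $\cE_b$. By \eqref{key} and \eqref{cost},
\[
\Q(\sigma<\infty)\le Ce^{\lambda(b-r)}\,\W(\cE_b)\le Ce^{-\lambda r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
In view of Proposition \ref{P:Q}, only the speed remains. The statements below hold
$\Q$-almost surely.

The path is bounded below, by Lemma \ref{L:back} with $b=0$ and $r\to\infty$. For all
integers $k,t\ge1$, it spends at most $2k$ units of time in $[-k,k]$ before time $t$.
Indeed, for the opposite event and $\sigma=t$, the right side of \eqref{key} is zero
by the occupation formula. So the total time spent in any bounded interval is finite.
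It follows that every $\tau_b$ is finite, and so is the total time $N$ spent below
$0$. Clearly $0\le\tau_b-U_b\le N$.

Now take $b=n^2$ and $r=n$. The bounds of Lemmas \ref{L:time} and \ref{L:back} are
summable in $n$, for each rational $\eps>0$. By the Borel--Cantelli lemma,
$\tau_{n^2}/n^2\to m$, and for all large $n$ the path stays above $n^2-n$ after time
$\tau_{n^2}$. For such $n$ and $\tau_{n^2}\le t\le\tau_{(n+1)^2}$,
\[
\frac{n^2-n}{\tau_{(n+1)^2}}\le\frac{X_t}{t}\le\frac{(n+1)^2}{\tau_{n^2}}.
\]
Both bounds tend to $1/m=\gamma_0$.
\end{proof}

\end{document}
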